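\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}

\title{A short proof of the Aizenbud--Avni theorems\\ on representation growth and rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aizenbud and Avni proved that compact open subgroups of semisimple $p$-adic groups have representation growth of uniformly bounded degree. They deduced this from two other theorems: representation varieties of surfaces of large genus have rational singularities, and flat maps whose fibres have rational singularities push smooth measures to continuous ones. We give short proofs of all three theorems, with exponent less than $2$ and in every genus $\ge2$. We prove the growth bound first, by linear algebra over $\Z_p$, and deduce rational singularities from it. The continuity theorem follows from a moment estimate.
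\end{abstract}

\section{Introduction}

For a profinite group $\Gamma$, put $\zeta_\Gamma(s)=\sum_{\chi\in\Irr\Gamma}\chi(1)^{-s}$, the sum over its continuous irreducible complex characters. A \emph{$p$-adic field} $F$ is a finite extension of $\Q_p$. We write $O$, $\varpi$ and $q$ for its ring of integers, a uniformizer and the size of its residue field. A \emph{Schwartz measure} on an $F$-manifold is a compactly supported measure that is locally a constant multiple of Haar measure in coordinates.

A morphism of smooth varieties in characteristic $0$ is \emph{(FRS) at $x$} if it is flat at $x$ and the fibre through $x$ is reduced with rational singularities near $x$. It is \emph{(FRS)} if this holds at every point over the algebraic closure.

\begin{mainthm}\label{A}
Let $\Gamma$ be a compact $p$-adic Lie group whose Lie algebra is semisimple, of dimension $d>0$ over $\Q_p$. For example, $\Gamma$ may be any compact open subgroup of a semisimple group over a $p$-adic field. Then $\zeta_\Gamma(s)<\infty$ for $s>2-2/d$. In particular, $\Gamma$ has $O(N^{2-1/d})$ irreducible representations of dimension at most $N$.
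\end{mainthm}

\begin{mainthm}\label{B}
Let $G$ be a semisimple algebraic group over a field of characteristic $0$, and let $n\ge2$. Then
\[
\Phi_n\colon G^{2n}\to G,\qquad (x_1,y_1,\dots,x_n,y_n)\mapsto[x_1,y_1]\cdots[x_n,y_n]
\]
is (FRS). In particular, if $\Sigma_n$ is the closed orientable surface of genus $n$, then $\Hom(\pi_1\Sigma_n,G)=\Phi_n^{-1}(1)$ has rational singularities.
\end{mainthm}

\begin{mainthm}\label{C}
Let $\varphi\colon X\to Y$ be a morphism of smooth varieties over a field $k$ of characteristic $0$, and let $X^\circ\subset X$ be its smooth locus.
\begin{enumerate}
\item[(1)] Suppose $k=F$ is $p$-adic and $\varphi$ is (FRS). Then the pushforward of any Schwartz measure on $X(F)$ has continuous density. If $\omega_X,\omega_Y$ are nowhere vanishing top forms and $f$ is locally constant with compact support, then the density of $\varphi_*(f|\omega_X|)$ with respect to $|\omega_Y|$ is given at every $y$ by the convergent integral
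\[
\int_{(X^\circ\cap\varphi^{-1}(y))(F)}f\,|\theta|,\qquad\text{where }\theta=\omega_X/\varphi^*\omega_Y .
\]
\item[(2)] Let $x\in X(k)$. Suppose that every finite extension of $k$ embeds in a $p$-adic field $F$ with the following property: some nonnegative Schwartz measure on $X(F)$, positive near $x$, has a pushforward with bounded density. Then $\varphi$ is (FRS) at $x$.
\end{enumerate}
\end{mainthm}

These statements contain Theorems A, B and C of Aizenbud and Avni \cite{AA}. Since the (FRS) locus is open \cite{El}, Theorem~\ref{C} also gives the pointwise criterion of \cite[\S3.2]{AA}. The consequences for moduli of local systems and for large positive characteristic are in Section~\ref{sec:cor}.

\paragraph{Previous results.}
Growth exponents depending on the group were obtained in \cite{LM,AKOV}. Aizenbud and Avni obtained the uniform exponent $745$, proved Theorem~\ref{B} for $n\ge374$, and proved Theorem~\ref{C}. Their constants, which are smaller for classical groups, were improved by Kapon \cite{Ka} and by Glazer and Hendel \cite{GH}. Budur \cite{Bu} reached genus $2$ and exponent less than $2$ in type $A$. Herbig, Schwarz and Seaton \cite{HSS} did so for all semisimple groups, and this is the best previous result that I know.

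These works establish rational singularities first. In \cite{AA} this is done type by type, by degenerating to varieties attached to graphs. The proof in \cite{HSS} is uniform in the type. It uses Musta\c{t}\u{a}'s jet scheme criterion, a symplectic slice theorem, estimates on null cones, and an analysis of the tangent cones of $\Hom(\pi_1\Sigma_n,G)$. In each case the growth bound then requires Theorem~\ref{C}(1). That theorem is proved in \cite{AA} using the model theory of valued fields, constructibility of $p$-adic integrals, a reduction to curves and Grothendieck duality.

\paragraph{What is new.}
The contribution is the proofs of Theorems \ref{A} and \ref{C}(1), and the resulting reversal of the logical order.
\begin{itemize}
\item Theorem~\ref{A} is proved directly, for all $p$ and all types at once. The inputs are the orbit method, Borel's fixed point theorem and Smith normal form. No singularity theory is used. The explicit gap $2/d$ is a by-product.
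\item Theorem~\ref{B} then needs only Frobenius' formula and the easy part (2) of Theorem~\ref{C}. This deduction is due to \cite{AA}, and we reprove it in full. No jets, slices or degenerations of singularities occur.
\item Theorem~\ref{C}(1) is no longer needed for the other two. We prove it with Hensel's lemma and inversion of adjunction on a fibre power of $\varphi$, without model theory or reduction to curves.
\end{itemize}
No result of \cite{AA} or of its successors is used.

Counting characters by elementary divisors is standard \cite{Ja,AKOV}. Bounds on the codimension of a commutator of subspaces occur in subgroup growth \cite{ANS,CKR}. Borel's theorem is applied to a Grassmannian in \cite{DKK} in the same way as below, and that idea also enters \cite{HSS}. Relations between singularities and $L^q$ norms of pushforwards are studied in \cite{GHS}.

\section{Representation growth: proof of Theorem~\ref{A}}

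By the orbit method, we must count linear forms $\xi$ modulo $p^m$ for which the alternating form $\xi([\cdot,\cdot])$ has given elementary divisors. We choose the $p$-adic digits of $\xi$ successively. As long as the rank $r$ of the form does not jump, new digits must annihilate $[V,V]$, where $V$ is the kernel. Lemma~\ref{lie} shows that this leaves at most $2r-1$ degrees of freedom per digit. The rank jumps at most $d$ times, so the jumps are negligible.

Throughout, $[V,W]$ denotes the linear span of the brackets.

\begin{lemma}\label{lie}
Let $\g$ be a semisimple Lie algebra in characteristic $0$, and let $V\subset\g$ be a subspace with $[V,\g]\ne\g$. Then $\codim[V,V]<2\codim V$.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. The subspaces $W$ with
\[
\dim W=\dim V,\qquad \dim[W,W]\le\dim[V,V],\qquad [W,\g]\neq\g
\]
form a nonempty closed subset of a Grassmannian, stable under the adjoint group. By Borel's fixed point theorem we may therefore assume that $V$ is stable under a Borel subalgebra $\mathfrak b=\mathfrak t\oplus\mathfrak n$. Then $V$ is the sum of $V_0=V\cap\mathfrak t$ and some root spaces.

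Let $t=\dim\mathfrak t/V_0$, and let $a$ be the number of roots $\alpha>0$ with $e_{-\alpha}\notin V$. Then $\codim V\ge a+t$. Also $t\ge1$, since otherwise $V\supset\mathfrak b$ and $[V,\g]=\g$.

Take the basis of $\g$ consisting of $e_\alpha,e_{-\alpha}$ for each $\alpha>0$, together with $h_\alpha$ for each simple $\alpha$.
\begin{itemize}
\item If $e_{-\alpha}\in V$, then applying $\operatorname{ad}e_\alpha$ twice gives $h_\alpha,e_\alpha\in V$. Hence all three vectors lie in $[V,V]$.
\item If $\alpha(V_0)\ne0$, then $e_\alpha\in[e_\alpha,V_0]\subset V$. Hence $e_\alpha\in[V,V]$.
\end{itemize}
So only the $a$ roots counted above contribute basis vectors outside $[V,V]$. Each contributes at most two, except that a simple root vanishing on $V_0$ may contribute three. At most $t$ simple roots vanish on $V_0$, as they are linearly independent. Thus
\[
\codim[V,V]\le2a+t<2(a+t)\le2\codim V.\qedhere
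\]
\end{proof}

We use the orbit method in the following form (Howe \cite{Ho}, Jaikin-Zapirain \cite{Ja}; see \cite[\S2.1]{AKOV} for this statement, valid for all $p$). There are a $\Z_p$-Lie lattice $L$ in the Lie algebra of $\Gamma$ and an open subgroup $\Gamma_0=\exp L$ such that
\begin{equation}\label{orbit}
\zeta_{\Gamma_0}(s)=\sum_{\psi}(L:\Rad\psi)^{-1-s/2},\qquad \Rad\psi=\{x\in L:\psi([x,L])=1\},
\end{equation}
where $\psi$ runs over the continuous characters of $(L,+)$. By Frobenius reciprocity, at most $(\Gamma:\Gamma_0)$ irreducible characters of $\Gamma$ lie over a given one of $\Gamma_0$. Hence $\zeta_\Gamma(s)\le(\Gamma:\Gamma_0)\,\zeta_{\Gamma_0}(s)$ for $s\ge0$, and it suffices to bound \eqref{orbit}.

\begin{lemma}\label{uniform}
There is an integer $c\ge0$ such that every direct summand $V$ of the module $L$, say of corank $r$, satisfies one of the following:
\begin{enumerate}
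\item[(i)] $[V,L]\supset p^cL$;
\item[(ii)] $(L:[V,V]+p^\ell L)\le p^{c+(2r-1)\ell}$ for all $\ell\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r$. If $2r>d$, then (ii) is trivial. Otherwise take a basis $x_1,\dots,x_d$ of $L$ whose first $d-r$ vectors span $V$, and write the brackets $[x_i,x_j]$ in fixed coordinates. By Lemma~\ref{lie}, either the brackets spanning $[V,L]$ have a nonzero minor of size $d$, or those spanning $[V,V]$ have a nonzero minor of size $d-2r+1$. These minors are continuous functions on the compact space $\GL_d(\Z_p)$ of bases. So there is a $c$ such that one of them always has valuation at most $c$. By Smith normal form, this gives (i) or (ii) respectively.
\end{proof}

Let $L^*=\Hom(L,\Z_p)$. For $\xi\in L^*$ put
\[
R_j(\xi)=\{x\in L:\xi([x,L])\subset p^j\Z_p\}.
\]
Fix $m\ge1$. The characters of $L$ of order $p^m$ are $\psi=\exp(2\pi i\,\xi/p^m)$, with $\xi\in L^*\setminus pL^*$ taken modulo $p^m$, and $\Rad\psi=R_m(\xi)$. Put the map $L\to L^*$, $x\mapsto\xi([x,\cdot])$, in Smith normal form modulo $p^m$. We get integers $0\le e_1\le\dots\le e_d\le m$, called the \emph{type} of $\xi$, and a basis $x_1,\dots,x_d$ of $L$ such that
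\begin{equation}\label{smith}
R_j(\xi)=\bigoplus_i p^{\max(j-e_i,\,0)}\Z_p\,x_i\qquad(0\le j\le m).
\end{equation}
Fix a type, and let $\Xi$ be the set of $\xi\in L^*\setminus pL^*$ of that type. Put $r_j=\#\{i:e_i\le j\}$. For $\xi\in\Xi$ we have $(L:R_m(\xi))=p^\rho$, where
\[
\rho=\sum_i(m-e_i)=r_0+r_1+\dots+r_{m-1}\le dm .
\]

\begin{lemma}\label{lift}
Let $\ell>c$ and $0\le j<m$. Suppose that the open interval $(j-\ell,j+\ell)$ contains none of $e_1,\dots,e_d,m$. Then the elements of $\Xi$ in one class modulo $p^j$ lie in at most $p^{c+(2r_j-1)\ell}$ classes modulo $p^{j+\ell}$.
\end{lemma}

\begin{proof}
Fix $\xi\in\Xi$, and let $V$ be the span of the $x_i$ with $e_i>j$. It has corank $r_j$. By \eqref{smith} and the hypothesis,
\[
V\subset R_{j+\ell}(\xi)\qquad\text{and}\qquad R_j(\xi)\subset V+p^\ell L.
\]
Since $\xi\notin pL^*$ and $\ell>c$, the first inclusion rules out Lemma~\ref{uniform}(i). So $V$ satisfies (ii).

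Now let $\xi'=\xi+p^j\eta\in\Xi$, with corresponding summand $V'$. Both $\xi$ and $\xi'$ vanish on $[V,V']$ modulo $p^{j+\ell}$, so $\eta$ vanishes on $[V,V']$ modulo $p^\ell$. But
\[
V\subset R_j(\xi)=R_j(\xi')\subset V'+p^\ell L .
\]
Hence $\eta$ vanishes on $[V,V]$ modulo $p^\ell$. The number of such $\eta$ modulo $p^\ell$ is the index bounded in (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Discarding finitely many characters, assume $m>c^2$, and put $\ell=\lceil\sqrt m\,\rceil$. Choose the digits of $\xi\in\Xi$ in successive blocks of positions $I=[j,j+\ell)\cap[0,m)$, for $j=0,\ell,2\ell,\dots$. There are at most $\ell$ blocks. Put $w(I)=\sum_{i\in I}(2r_i-1)$, so that $\sum_Iw(I)=2\rho-m$.

If Lemma~\ref{lift} applies to $j$, then $r_i$ is constant on $I$, and the block can be chosen in at most $p^{c+w(I)}$ ways. Each of $e_1,\dots,e_d,m$ spoils at most two blocks. A spoiled block can be chosen in at most $p^{d\ell}\le p^{(d+1)\ell+w(I)}$ ways. Therefore
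\[
\#(\Xi\bmod p^m)\le p^{\,2\rho-m+C\ell},\qquad C=c+2(d+1)^2 .
\]
There are at most $(m+1)^d$ types, and $\rho\le dm$. So for $s\le2$, the characters of order $p^m$ contribute at most
\[
(m+1)^d\,p^{\,((1-s/2)d-1)m+C\lceil\sqrt m\,\rceil}
\]
to \eqref{orbit}. This is summable over $m$ when $s>2-2/d$.
\end{proof}

\section{Rational singularities: proofs of Theorems \ref{C}(2) and \ref{B}}

Both parts of Theorem~\ref{C} are local. Using \'etale coordinates on $Y$, we assume from now on that $X$ is affine and irreducible of dimension $a$, that $Y=\A^b$ with $\omega_Y=dy$, and that $\omega_X$ vanishes nowhere. We use resolution of singularities and three standard facts.
\begin{enumerate}
\item[(F1)] If $U\subset X^\circ(F)$ is compact and open, then $\varphi_*(1_U|\omega_X|)$ has the locally constant density $y\mapsto\int_{U\cap\varphi^{-1}(y)}|\theta|$. This is Fubini's theorem, since a submersion is locally a projection.
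\item[(F2)] If $\varphi$ is flat, each fibre $Z$ is a local complete intersection, hence Cohen--Macaulay. If $Z$ is also generically smooth, then it is reduced, and $\theta$ generates its dualizing sheaf $\omega_Z$ by the adjunction formula.
\item[(F3)] (Kempf's criterion \cite[p.~50]{KKMS}, \cite[Lemma 5.12]{KM}.) Let $\pi\colon\tilde Z\to Z$ be a resolution of a reduced Cohen--Macaulay variety. Then $Z$ has rational singularities if and only if $\pi_*\omega_{\tilde Z}=\omega_Z$. In the setting of (F2), this says that $\pi^*\theta$ has no poles.
\end{enumerate}
Normality is not assumed in (F3). Indeed, by Grauert--Riemenschneider vanishing the condition is dual to $\mathcal O_Z\cong R\pi_*\mathcal O_{\tilde Z}$.

\begin{proof}[Proof of Theorem~\ref{C}(2)]
Assume $\varphi(x)=0$, and let $Z=\varphi^{-1}(0)$. Call $(F,U)$ \emph{admissible} if $F\supset k$ is $p$-adic, $U\subset X(F)$ is a compact open neighbourhood of $x$, and $\varphi_*(1_U|\omega_X|)$ has bounded density. The hypothesis supplies enough points, in the following sense.
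\begin{enumerate}
\item[$(*)$] Let $E$ be an irreducible $k$-variety, $E'\subset E$ a dense open subset, and $E\to X$ a morphism whose image contains $x$. Then for some admissible $(F,U)$, a point of $E'(F)$ maps into $U$.
\end{enumerate}
To see this, replace $E$ by a resolution. Take a closed point $e$ over $x$ and an admissible pair with $F\supset k(e)$. Then $E(F)$ is a manifold near $e$, and $(E\setminus E')(F)$ is nowhere dense in it.

\emph{Step 1: every component $E$ of $Z$ through $x$ meets $X^\circ$.} Suppose $E$ does not. Its codimension $r$ is at most $b$. By $(*)$, some admissible $U$ contains a smooth point of $E$. Near it, choose analytic coordinates $(v,u)\in O^{a-r}\times O^r$ with $E=\{u=0\}$. Then $\varphi(v,u)=J_vu+O(\|u\|^2)$, where $\rank J_v\le b-1$. For each $v$, we have $\|\varphi(v,u)\|=O(q^{-2j})$ for all $u$ in
\[
\varpi^j(O^r\cap\ker J_v)+\varpi^{2j}O^r .
\]
This set has volume $q^{-j(r+\rank J_v)}\ge q^{-j(2b-1)}$. So the pushforward gives mass at least a constant times $q^{-j(2b-1)}$ to a ball of volume $O(q^{-2bj})$. For large $j$ this contradicts boundedness.

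Thus, after shrinking $X$ around $x$, the fibre $Z$ is generically smooth of pure codimension $b$. Hence $\varphi$ is flat along $Z$, and (F2) applies.

\emph{Step 2: no poles.} Let $(F,U)$ be admissible. Exhaust $U\cap X^\circ(F)$ by compact open sets and apply (F1) at $y=0$. This shows that $\int_{U\cap(Z\cap X^\circ)(F)}|\theta|$ is at most the bound on the density, so it is finite.

Let $\pi\colon\tilde Z\to Z$ be a resolution. Suppose $\pi^*\theta$ has a pole along a prime divisor $E$ with $x\in\pi(E)$. By $(*)$, for some admissible $(F,U)$ a general $F$-point of $E$ maps into $U$. Near that point, $\pi^*\theta$ is a unit times $t_1^{-i}\,dt$ with $i\ge1$, which has infinite integral. This is a contradiction. As $\pi$ is proper, $\pi^*\theta$ has no poles over a neighbourhood of $x$, and (F3) concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $x$ be a geometric point of $G^{2n}$. Choose a finitely generated field $k$ over which $G$, an embedding $G\subset\GL_M$, and $x$ are defined. Let $k'/k$ be finite. Cassels' embedding theorem \cite{Ca} says that a finitely generated field of characteristic $0$ embeds in some $\Q_p$ so that finitely many given nonzero elements become units. So we can embed $k'$ in some $\Q_p$ with $x\in\Gamma^{2n}$, where $\Gamma=G(\Q_p)\cap\GL_M(\Z_p)$.

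Let $Q$ be the quotient of $\Gamma$ by an open normal subgroup, and let $g\in Q$. By Frobenius' formula, the proportion of tuples in $Q^{2n}$ with $\prod[x_i,y_i]=g$ is
\begin{equation}\label{frob}
\frac1{|Q|}\sum_{\chi\in\Irr Q}\frac{\chi(g)}{\chi(1)^{2n-1}}\ \le\ \frac{\zeta_\Gamma(2)}{|Q|}.
\end{equation}
Hence $\Phi_n$ pushes the Haar measure of $\Gamma^{2n}$ to a measure with density at most $\zeta_\Gamma(2)$, which is finite by Theorem~\ref{A}. By Theorem~\ref{C}(2), $\Phi_n$ is (FRS) at $x$.
\end{proof}

\section{Continuity: proof of Theorem~\ref{C}(1)}

We split the measure according to the size $q^{-j}$ of the Jacobian. The density of the $j$th piece is constant at scale $q^{-2j-1}$, so a high moment controls its supremum. That moment is a single integral over a fibre power of $\varphi$.

Let $W$ be a normal variety whose canonical divisor $K_W$ is Cartier, and let $D$ be an effective $\Q$-Cartier divisor. The pair $(W,D)$ is \emph{klt} if all coefficients of $K_{\tilde W}-\pi^*(K_W+D)$ exceed $-1$ on one, and then on every, log resolution $\pi\colon\tilde W\to W$. Suppose that $\Theta$ generates $\omega_W$ and that $(W,\varepsilon\dv H)$ is klt. Then the measure $|H|^{-\varepsilon}|\Theta|$ on the smooth locus gives finite mass to compact subsets of $W(F)$. Indeed, on $\tilde W$ it is locally a multiple of $\prod|t_i|^{a_i}|dt|$ with all $a_i>-1$.

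We need a textbook case of inversion of adjunction, due to Shokurov and Koll\'ar \cite[Theorem 5.50]{KM}. We recall its short proof.

\begin{lemma}\label{adj}
Let $(W,D)$ be as above, and let $S\subset W$ be a normal Cartier divisor with no component in the support of $D$. If $(S,D|_S)$ is klt, then $(W,D)$ is klt near $S$.
\end{lemma}

\begin{proof}
Take a log resolution $\pi$ of $(W,S+D)$, let $\tilde S$ be the strict transform of $S$, and put $A=K_{\tilde W}+\tilde S-\pi^*(K_W+S+D)$. Relative Kawamata--Viehweg vanishing \cite[Corollary 2.68]{KM} gives $R^1\pi_*\mathcal O(\lceil A\rceil-\tilde S)=0$. So the restriction map $\pi_*\mathcal O(\lceil A\rceil)\to\pi_*\mathcal O_{\tilde S}(\lceil A\rceil)$ is onto. Its target contains $1$, by adjunction and the hypothesis. Its source is an ideal of $\mathcal O_W$, because the positive part of $\lceil A\rceil$ is exceptional. This ideal is therefore the unit ideal near $S$, so $\lceil A\rceil\ge0$ over a neighbourhood of $S$. Finally, $K_{\tilde W}-\pi^*(K_W+D)\ge A$.
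\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(1)]
By linearity, it suffices to treat $1_U|\omega_X|$ for a small ball $U$. We may assume that \'etale coordinates $u$ identify $U$ with $O^a$ and that $\omega_X=du$. After multiplying $\varphi$ by a constant, we may also assume that it is given on $U$ by convergent power series with coefficients in $O$.

Fix a point of the compact set $\varphi(U)$ and translate it to $0$. It suffices to find a density that is continuous near $0$ and has the stated value at $0$. Let $Z=\varphi^{-1}(0)$. Since $Z$ is generically smooth, a general $O$-linear combination $h$ of the $b\times b$ minors of $d\varphi$ does not vanish identically on any component of $Z$. For $j\ge0$ put
\[
U_j=\{u\in U:|h(u)|=q^{-j}\},\qquad g_j(y)=\int_{U_j\cap\varphi^{-1}(y)}|\theta| .
\]
The zero set of $h$ has measure zero both in $U$ and in $(Z\cap X^\circ)(F)$. So by (F1), $\sum_jg_j$ is a density of the pushforward and has the stated value at $0$. We show that this series of locally constant functions converges uniformly near $0$.

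\emph{Step 1: $g_j$ is constant on cosets of $\varpi^{2j+1}O^b$.} The set $U_j$ is a union of cosets of $\varpi^{j+1}O^a$. On each coset, some fixed minor of $d\varphi$ has absolute value at least $q^{-j}$. Fix the $a-b$ variables not involved in this minor. On the resulting slice $u_0+\varpi^{j+1}O^b$, Taylor expansion gives
\[
\varphi(u_0+\varpi^{j+1}v)=\varphi(u_0)+\varpi^{j+1}J\bigl(v+\varpi^{j+1}J^{-1}P(v)\bigr),
\]
where the matrix $J$ and the power series $P$ have coefficients in $O$, and $|\det J|\ge q^{-j}$. By Cramer's rule, $\varpi^jJ^{-1}$ is integral. So $v\mapsto v+\varpi^{j+1}J^{-1}P(v)$ is the identity plus a contraction, hence an isometric bijection of $O^b$. Thus $\varphi$ sends Haar measure on the slice to Haar measure on a coset of $\varpi^{j+1}JO^b$. This lattice contains $\varpi^{2j+1}O^b$. Integrating over the slices proves the claim.

\emph{Step 2: a moment bound.} By (F3), $\theta$ has no poles on a log resolution $\tilde Z$ of $(Z,\dv h)$. So $(Z,\varepsilon\dv h)$ is klt for some rational $\varepsilon>0$. Fix an integer $N>2b/\varepsilon$, and put
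\[
W=\underbrace{X\times_Y\dots\times_YX}_{N},\qquad H=\prod_{i=1}^Nh(x_i),\qquad \Theta=dy\wedge\theta(x_1)\wedge\dots\wedge\theta(x_N).
\]
The log resolution $\tilde Z^N$ shows that $(Z^N,\varepsilon\dv H)$ is klt, with the same $\varepsilon$. Consider the chain
\[
Z^N=S_b\subset\dots\subset S_1\subset S_0=W,\qquad S_i=\{y_1=\dots=y_i=0\}.
\]
Each $S_i$ is flat over $\A^{b-i}$, and its fibres are normal local complete intersections. So $S_i$ is itself a normal local complete intersection, and $S_{i+1}$ is a Cartier divisor in it. Applying Lemma~\ref{adj} $b$ times, we find that $(W,\varepsilon\dv H)$ is klt on a Zariski neighbourhood $W'$ of $Z^N$.

Since $U^N\cap W(F)$ is compact, its part lying over a small enough ball $B\ni0$ is contained in $W'(F)$. The form $\Theta$ generates $\omega_W$, so the integral $C$ of $|H|^{-\varepsilon}|\Theta|$ over this part is finite. On $U_j^N$ we have $|H|=q^{-Nj}$. Hence Fubini's theorem gives
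\[
\int_Bg_j(y)^N\,|dy|\le C\,q^{-\varepsilon Nj}\qquad\text{for all }j.
\]

\emph{Conclusion.} For large $j$, the ball $B$ is a union of cosets of $\varpi^{2j+1}O^b$. Steps 1 and 2 then give
\[
\sup_Bg_j\le\bigl(q^{b(2j+1)}\,C\,q^{-\varepsilon Nj}\bigr)^{1/N}=(Cq^b)^{1/N}q^{-(\varepsilon-2b/N)j},
\]
which is summable over $j$.
\end{proof}

\section{Local systems and positive characteristic}\label{sec:cor}

The two remaining headline statements of \cite{AA} follow by the same short deductions as there.

\begin{maincor}
\begin{enumerate}
\item[(1)] Let $G$ be semisimple in characteristic $0$. The coarse moduli space of $G$-bundles with flat connection on a smooth projective curve of genus $n\ge2$ has rational singularities.
\item[(2)] Let $G$ be an affine group scheme of finite type over $\Z[1/M]$ with semisimple generic fibre. There is a $p_0$ such that $\zeta_{G(\mathbb F_q[[t]])}(2)<\infty$ whenever $\mathbb F_q$ has characteristic greater than $p_0$.
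\end{enumerate}
\end{maincor}

\begin{proof}
(1) We may work over $\mathbb C$. Quotients by reductive groups preserve rational singularities \cite{Bo}, so $\Hom(\pi_1\Sigma_n,G)/\!/G$ has them by Theorem~\ref{B}. The moduli space is analytically isomorphic to this quotient \cite{Si}, and having rational singularities is an analytic property \cite{Bur}.

(2) Let $R=\Phi_2^{-1}(1)$. Let $O$ be the ring of integers of a non-archimedean local field, of any characteristic, whose residue characteristic is large. Then $G$ is smooth over $O$, so each $G(O/\varpi^j)$ is a quotient of $G(O)$. The formula in \eqref{frob} gives
\[
\zeta_{G(O)}(2)=\sup_j\frac{|R(O/\varpi^j)|}{|G(O/\varpi^j)|^3}.
\]
By the Ax--Kochen--Ershov principle for $p$-adic integrals \cite[Theorem 7.6]{CL}, once the residue characteristic exceeds a bound independent of $j$, these point counts depend only on $j$ and the residue field. So the value for $\mathbb F_q[[t]]$ equals the value for the unramified extension of $\Z_p$ with residue field $\mathbb F_q$. The latter is finite by Theorem~\ref{A}.
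\end{proof}

\end{document}
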